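\documentclass{llncs}
\usepackage{amssymb, amsmath}
\newcommand{\boxi}{\ensuremath{\mathrm{box}}}
\newcommand{\eu}{\mathrm{e}}
\begin{document}
\pagestyle{plain}
\title{The Maximum Boxicity of Line Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The boxicity $\boxi(G)$ of a graph $G$ is the least dimension in which $G$ can be realised as an intersection graph of axis-parallel boxes. We prove that the largest boxicity of a line graph of maximum degree $\Delta$ is $\Delta/4+\Theta(\log\Delta)$, and that the largest boxicity of a line graph of chromatic number $\chi$ is $\chi/2+\Theta(\log\chi)$. Likewise, the largest separation dimension of a graph of maximum degree $d$ is $d/2+\Theta(\log d)$. The previous bounds on the last quantity were $20d$ from above, due to Scott and Wood, and $\lceil d/2\rceil$ from below, due to Alon, Basavaraju, Chandran, Mathew and Rajendraprasad.

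Our upper bounds follow from a result on oriented graphs: if $H$ has maximum degree $d$ and an orientation with all out-degrees at most $a$, then the line graph of $H$ has boxicity at most $a+O(\log d)$.
\end{abstract}

\section{Introduction}
A \emph{$k$-box} is a subset of $\mathbb{R}^k$ that is a product of $k$ closed intervals. A \emph{$k$-box representation} of a graph $G$ assigns a $k$-box to each vertex so that two distinct vertices are adjacent exactly when their boxes meet. The \emph{boxicity} of $G$, written $\boxi(G)$, is the least positive integer $k$ for which such a representation exists. The \emph{line graph} $L(H)$ of a multigraph $H$ has the edges of $H$ as its vertices, two of them being adjacent when they have a common endpoint. This paper asks how large the boxicity of a line graph can be, given its maximum degree or its chromatic number.

\subsection{Background}
Boxicity goes back to Roberts \cite{Roberts}. For arbitrary graphs of maximum degree $\Delta$, Adiga, Bhowmick and Chandran \cite{ABC} showed that the largest possible boxicity lies between $\Omega(\Delta\log\Delta)$ and $O(\Delta\log^2\Delta)$. Scott and Wood \cite{SWbox} lowered the upper bound to $\Delta\log^{1+o(1)}\Delta$, and Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS} recently obtained $O(\Delta\log\Delta)$. Majumder and Mathew \cite{MM} refined this to $O(k\log\Delta)$ for $k$-degenerate graphs.

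Line graphs need fewer dimensions. Chandran, Mathew and Sivadasan \cite{CMS} proved that every line graph $G$ of maximum degree $\Delta$ satisfies
\[\boxi(G)\le 2\Delta(\lceil\log_2\log_2\Delta\rceil+3)+1,\]
and they left open whether this is tight. Basavaraju, Chandran, Golumbic, Mathew and Rajendraprasad \cite{BCGMR} identified $\boxi(L(H))$ with the \emph{separation dimension} $\pi(H)$, which is defined below, and later results were stated in that language. For a graph $H$ of maximum degree $d$, Alon, Basavaraju, Chandran, Mathew and Rajendraprasad \cite{ABCMR} proved $\pi(H)\le 2^{9\log^* d}d$. They also showed that $\pi(H)\ge\lceil d/2\rceil$ for almost all $d$-regular graphs. The best upper bound we know of is $\pi(H)<20d$, due to Scott and Wood \cite{SW}. For a line graph $G$ it gives $\boxi(G)<20\chi(G)\le 20(\Delta+1)$.

\subsection{An Equivalent Definition for Boxicity of a Line Graph}
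Let $x=(x_1,\ldots,x_k)$ be a map from $V(H)$ to $\mathbb{R}^k$. The \emph{$i$-th interval} of an edge $uv$ is the closed interval with endpoints $x_i(u)$ and $x_i(v)$; it may be a single point. The coordinate $x_i$ \emph{separates} two edges if their $i$-th intervals are disjoint. We call $x$ \emph{separating} if every two disjoint edges of $H$ are separated by some coordinate. The separation dimension $\pi(H)$ is the least positive $k$ for which a separating map exists.

\begin{lemma}[Basavaraju et al.\ \cite{BCGMR}]\label{equiv}
For every multigraph $H$, $\boxi(L(H))=\pi(H)$.
\end{lemma}
\begin{proof}
Given a separating map, represent each edge by the product of its intervals. Conversely, take a box representation of $L(H)$. The boxes of the edges at a vertex $v$ meet pairwise, so by the Helly property of intervals they have a common point $x(v)$. Disjoint boxes have disjoint projections on some axis, so $x$ is separating.
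\qed
\end{proof}
Note that $\pi(H)$ depends only on the simple graph underlying $H$.

\subsection{Preliminaries}
All graphs are finite, and they are simple unless they are called multigraphs. Multigraphs have no loops; this loses nothing, as a loop can be replaced by a pendant edge without changing the line graph. We write $[n]=\{1,\ldots,n\}$, and $\log$ means $\log_2$. The clique number of $G$ is $\omega(G)$.

For integers $a\ge1$ and $d\ge2$, an \emph{$(a,d)$-graph} is a graph of maximum degree at most $d$ together with an orientation in which every out-degree is at most $a$. In proving upper bounds we may always assume $a\le d$. We write $v\to w$ for an edge oriented from $v$ to $w$, and $N^+(v)$ for the set of out-neighbours of $v$. By Hall's theorem, applied with $a$ copies of each vertex, an orientation with out-degrees at most $a$ exists whenever every vertex set $S$ spans at most $a|S|$ edges.

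We use two standard probabilistic tools. The Chernoff bounds say that if $X$ is a sum of independent indicator variables and $0<\delta<1$, then
\begin{align*}
\Pr[X\ge2\mu]&\le \eu^{-\mu/3} &&\text{whenever } \mathbb{E}X\le\mu,\\
\Pr[X\le(1-\delta)\mu]&\le \eu^{-\delta^2\mu/2} &&\text{whenever } \mathbb{E}X\ge\mu.
\end{align*}
The Local Lemma \cite{EL} says that finitely many events can all be avoided with positive probability if each has probability at most $p$, each is mutually independent of all but at most $t\ge1$ of the others, and $4pt\le1$.

\subsection{Our Results}
We show that every line graph $G$ with maximum degree $\Delta\ge2$ and chromatic number $\chi$ satisfies
\[\boxi(G)\le\frac{\Delta}{4}+O(\log\Delta)\qquad\text{and}\qquad \boxi(G)\le\frac{\chi}{2}+O(\log\chi)\]
(Theorem \ref{main}). In both bounds the leading term and the order of the second term are best possible. Indeed, for every $d$ there is a bipartite $d$-regular multigraph $H$ with
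\[\boxi(L(H))\ge\frac d2+\log d-5\]
(Theorem \ref{lower}). Thus the largest separation dimension of a graph of maximum degree $d$ is $d/2+\Theta(\log d)$. This improves both the upper bound of \cite{SW} and the lower bound of \cite{ABCMR}.

The upper bounds come from Theorem \ref{oriented}, which states that $\pi(H)\le a+O(\log d)$ for every $(a,d)$-graph $H$. In particular, $\pi(H)$ exceeds the arboricity of $H$ by at most $O(\log d)$. We do not determine the coefficient of the logarithm, and the constant in our upper bound is very large. A remark in Section \ref{linesection} treats the small degrees.

\section{Separating Edges by Colours}
In this section we prove the weaker bound $\pi(H)=O(a+\log d)$. It will be used later for a small part of the graph. The first lemma permutes colour classes, a device used in \cite{FK,BCGMR,SW}. For a vertex colouring $c$ and an edge $e=uv$, let $c(e)=\{c(u),c(v)\}$.

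\begin{lemma}\label{colours}
Let $c$ be a proper colouring of a graph $H$ with colours from $[Q]$, where $Q\ge4$. Then at most $70\log Q$ coordinates suffice to separate all pairs of disjoint edges $e,f$ with $c(e)\ne c(f)$.
\end{lemma}
\begin{proof}
Take $k=\lceil96\ln Q\rceil\le70\log Q$ independent random permutations of $[Q]$. Since $Q^4(23/24)^k<1$, they can be chosen so that every sequence of four distinct colours, and hence every sequence of three, appears in order in one of them. Fix an order inside each colour class. For each permutation, list the vertices class by class, and use the position in this list as a coordinate.

If $c(e)\cap c(f)=\emptyset$, some permutation puts both colours of $e$ before both colours of $f$. Otherwise, exchanging $e$ and $f$ if necessary, we can write $e=uv$ and $f=u'v'$, where $c(v)=c(v')$ and $v$ precedes $v'$ in their class. A permutation in which $c(u),c(v),c(u')$ appear in this order lists the four vertices as $u,v,v',u'$.
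\qed
\end{proof}

The direction of an edge cannot in general be read from the colours of its ends. The next lemma provides a substitute. Its proof is the weighting argument of Majumder and Mathew \cite[Lemma 5]{MM}.

\begin{lemma}\label{levels}
Every $(a,d)$-graph has a proper colouring $c_0$ with at most $10d^2$ colours, and a set $U(v)$ of neighbours of each vertex $v$, such that:
\begin{enumerate}
\item[(i)] for every edge $vw$, we have $w\in U(v)$ or $v\in U(w)$;
\item[(ii)] for an edge $vw$, whether $w\in U(v)$ depends only on $(c_0(v),c_0(w))$;
\item[(iii)] $|U(v)\cup N^+(v)|\le9a$ for every $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define a matrix $A$ by $A_{vu}=1/(4a)$ if $u\to v$, $A_{vu}=1/(4d)$ if $v\to u$, and $A_{vu}=0$ otherwise. Its column sums are at most $1/2$. Hence $z=\sum_{j\ge0}A^j\mathbf{1}$ converges to a positive vector with $z=\mathbf{1}+Az$. Put $\ell(v)=\lfloor\log z(v)\rfloor$, and let $U(v)$ consist of the neighbours $u$ of $v$ with $\ell(u)\ge\ell(v)$. Then (i) holds.

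An in-neighbour $u\in U(v)$ has $z(u)>z(v)/2$, so it contributes more than $z(v)/(8a)$ to $(Az)(v)$. There are therefore fewer than $8a$ of them, which gives (iii).

For adjacent $u,v$ we have $z(v)\ge z(u)/(4d)$, and so $|\ell(u)-\ell(v)|\le\lceil\log 4d\rceil\le2d$. Let $c_0(v)$ consist of $\ell(v)\bmod(4d+1)$ and the colour of $v$ in a proper $(d+1)$-colouring. For an edge $vw$, the pair $(c_0(v),c_0(w))$ determines $\ell(w)-\ell(v)$. This gives (ii).
\qed
\end{proof}

The following proof combines random lists, as used for star forests by Alon, McDiarmid and Reed \cite{AMR}, with a perfect hash family \cite{FrK}.

\begin{theorem}\label{weak}
Every $(a,d)$-graph $H$ satisfies $\pi(H)\le3000(a+\log d)$.
\end{theorem}
\begin{proof}
Take $c_0$ and $U$ from Lemma \ref{levels}. Let $Q=d^2+1\le d^3$, and let $c_1:V(H)\to[Q]$ give different colours to any two vertices at distance one or two. Put $t=144(a+\lceil\log d\rceil)$. There are sets $S_1,\ldots,S_Q\subseteq[t]$ with $|S_\beta\setminus S_\alpha|\ge t/8$ for all $\alpha\ne\beta$, since uniformly random sets fail with probability at most $Q^2\eu^{-t/32}<1$.

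Consider a pair $(\alpha,A)$ with $\alpha\in[Q]$, $A\subseteq[Q]\setminus\{\alpha\}$ and $|A|\le9a$. Call $h:[Q]\to[t]$ \emph{good} for this pair if $h$ is injective on $A$ and $h(\beta)\in S_\beta\setminus S_\alpha$ for all $\beta\in A$. As $t/8-9a\ge t/16$, a random $h$ is good with probability at least $2^{-36a}$. There are fewer than $4^Q$ pairs, and $4^Q\eu^{-2Q}<1$. So some family of at most $2Q\cdot2^{36a}$ functions contains a good function for every pair.

For each vertex $v$, choose from this family a function $h_v$ that is good for $(c_1(v),c_1(U(v)))$. The colouring $c(v)=(c_0(v),c_1(v),h_v)$ has at most $d^{13}2^{36a}$ colours. By Lemma \ref{colours}, $70(36a+13\log d)$ coordinates separate all disjoint edges $e,f$ with $c(e)\ne c(f)$.

We add $t$ more coordinates. Fix an injection $p:V(H)\to\mathbb{R}$. For $i\in[t]$, set $x_i(v)=p(w)$ if some $w\in U(v)$ has $h_v(c_1(w))=i$; there is at most one such $w$. Otherwise set $x_i(v)=p(v)$. Observe that $x_i(w)=p(w)$ whenever $i\in S_{c_1(w)}$.

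Let $vw$ and $v'w'$ be disjoint edges with $c(v)=c(v')$ and $c(w)=c(w')$. By Lemma \ref{levels} we may assume that $w\in U(v)$ and $w'\in U(v')$. For $i=h_v(c_1(w))$ we then have $x_i(v)=x_i(w)=p(w)$ and $x_i(v')=x_i(w')=p(w')$. So $x_i$ separates the two edges. The total number of coordinates is at most $3000(a+\log d)$.
\qed
\end{proof}

\section{Separation Dimension of a Graph of Out-degree $a$}
We now reduce the coefficient of $a$ to $1$. As before, each edge $v\to w$ will be shrunk to a point in one coordinate by placing $v$ on $w$, but now $v$ must use almost every coordinate in this way. The coordinates are grouped into blocks. By a pigeonhole argument, edges $v\to w$ and $v'\to w'$ shrunk in the same block are separated if the rank of $w$ among the positions taken by $v$ equals the rank of $w'$ among those taken by $v'$. Describing these ranks takes $O(a)$ bits per vertex, which is too much for Lemma \ref{colours}. Instead, $v$ stores the description in its choice of which coordinate to use for which edge.

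Two lemmas are needed. The first gives the short description of ranks. It is a standard estimate for binary tries, which serve a similar purpose in order-preserving hashing \cite{BBPV,LAK}. A \emph{dyadic partition} is obtained from $[0,1)$ by repeatedly cutting a part into two half-open halves. It \emph{isolates} a set of points if no part contains two of them. Dyadic partitions correspond to full binary trees, so at most $4^L$ of them have at most $L$ parts. In such a partition, the part containing a point is determined by the first $L$ binary digits of the point.

\begin{lemma}\label{trie}
Choose at most $T$ points independently and uniformly from $[0,1)$. With probability at least $1-(16/27)^T$, they are isolated by a dyadic partition with at most $4T$ parts.
\end{lemma}
\begin{proof}
Insert the points one at a time, revealing only which current part contains each point. If a new point falls in an occupied part, keep halving the part that contains both points until they lie in different parts. Given the past, each halving succeeds with probability $1/2$. Since $\sum_{j\ge1}2^{-j}(3/2)^j=3$, the total number $Z$ of halvings satisfies $\mathbb{E}(3/2)^Z\le3^T$. By Markov's inequality, $\Pr[Z\ge4T]\le(16/27)^T$. The final partition has $Z+1$ parts.
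\qed
\end{proof}

The second lemma does the storing. It is a fixed-weight version of the write-once memory codes of Rivest and Shamir \cite{RS}.

\begin{lemma}\label{wom}
Let $\gamma\ge1$ and $m\ge\gamma+5$ be integers, and put $K=2^{\gamma+4}$ and $D=Km$. Let $\mathcal{M}$ be a non-empty set with $|\mathcal{M}|\le2^{\gamma m}$. There is a map $\phi$ from the subsets of $[D]$ to $\mathcal{M}$ with the following property. For all $\mu_1,\ldots,\mu_{K/2}\in\mathcal{M}$, the set $[D]$ has a partition into sets $T_1,\ldots,T_K$ of size $m$ such that
\[\phi(T_1\cup\cdots\cup T_j)=\mu_j\qquad\text{for every } j\in[K/2].\]
\end{lemma}
\begin{proof}
Choose the values of $\phi$ independently and uniformly. Fix $\mu\in\mathcal{M}$ and $Y\subseteq[D]$ with $|Y|\le D/2$. The number of $m$-sets $T\subseteq[D]\setminus Y$ is at least $\binom{D/2}{m}\ge(K/2)^m=2^{(\gamma+3)m}$. The probability that none of them has $\phi(Y\cup T)=\mu$ is therefore at most $\exp(-2^{3m})$. There are at most $2^{D+\gamma m}$ pairs $(Y,\mu)$, and $D+\gamma m\le2^{\gamma+5}m\le2^{2m}$. Hence for some $\phi$ every pair has a suitable $T$. Now choose $T_1,\ldots,T_{K/2}$ in turn, and divide the rest of $[D]$ arbitrarily into $m$-sets.
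\qed
\end{proof}

\begin{theorem}\label{oriented}
There is an absolute constant $C$ such that every $(a,d)$-graph $H$ satisfies $\pi(H)\le a+C\log d$. One may take $C=2^{900}$.
\end{theorem}
\begin{proof}
Take $c_0$ and $U$ from Lemma \ref{levels}, and let $W(v)=U(v)\cup N^+(v)$. Thus $|W(v)|\le9a$. Put
\[K=2^{868},\quad m=\big\lceil12\ln\big(28d^2(d+4K)\big)\big\rceil,\quad D=Km,\quad B=\max\Big\{2,\Big\lceil\frac{a}{2D}\Big\rceil\Big\}.\]
The main part of our map consists of $2B$ \emph{blocks} of $D$ coordinates each. The blocks are grouped into $B$ pairs, called \emph{sectors}, and $\beta^*$ denotes the partner of a block $\beta$. A \emph{bin} is a pair $(\beta,g)$, where $\beta$ is a block and $g\in[K]$; it belongs to the sector of $\beta$. The number $n=2BK$ of bins satisfies
\begin{equation}\label{size}
a\le nm=2BD\le a+4D\qquad\text{and}\qquad n\le d+4K.
\end{equation}

\medskip\noindent\textbf{Step 1: bins and keys.}
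Every vertex $w$ independently chooses two bins, uniformly among the pairs of bins from different sectors. It also chooses an independent uniform \emph{key} $\kappa(w)\in[0,1)$. Two vertices \emph{clash} if some sector contains a chosen bin of each. We claim that with positive probability the following hold for every vertex $v$.
\begin{enumerate}
\item[(A)] At most $16D$ out-neighbours of $v$ clash with $v$.
\item[(B)] For every bin $b$, the keys of the vertices of $W(v)$ that chose $b$ are isolated by a dyadic partition $P_b(v)$ with at most $144m$ parts.
\item[(C)] The vertex $v$ can \emph{assign} each of its out-neighbours to one of the two bins chosen by that neighbour, so that at most $m$ are assigned to any bin.
\end{enumerate}

Fix $v$. Given the bins of $v$, its out-neighbours clash with it independently, each with probability at most $4/B$. As $4a/B\le8D$, (A) fails with probability at most $\eu^{-8D/3}$.

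The expected number of vertices of $W(v)$ choosing a given bin is at most $18a/n\le18m$. The actual number exceeds $36m$ with probability at most $\eu^{-6m}$. By Lemma \ref{trie}, (B) fails with probability at most $n\big(\eu^{-6m}+(16/27)^{36m}\big)$.

For (C), add dummy out-neighbours, choosing bins in the same way, until there are exactly $nm$. By Hall's theorem, if (C) fails then there is a set $I$ of $u$ bins, with $0<u<n$, that contains both bins of more than $mu$ out-neighbours. If $I$ has $u_j$ bins in the $j$-th sector, then a given vertex chooses both its bins in $I$ with probability
\[\frac{u^2-\sum_j u_j^2}{n^2(1-1/B)}\le\frac{u^2}{n^2},\]
by the Cauchy--Schwarz inequality. If $u\le n/2$, the expected number of out-neighbours with both bins in $I$ is at most $mu/2$. So $I$ violates Hall's condition with probability at most $\eu^{-mu/6}$. If $u>n/2$, a violation means that fewer than $m(n-u)$ out-neighbours have a bin outside $I$. Their expected number is at least $nm(1-u^2/n^2)\ge\frac32m(n-u)$, so this has probability at most $\eu^{-m(n-u)/12}$. Hence (C) fails with probability at most
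\[2\sum_{j\ge1}\big(n\eu^{-m/12}\big)^j\le4n\eu^{-m/12}.\]

Altogether, one of (A), (B), (C) fails at $v$ with probability at most $7n\eu^{-m/12}\le1/(4d^2)$. This event depends only on the choices of $v$ and its neighbours, so it is mutually independent of all but at most $d^2$ of the other such events. The claim follows from the Local Lemma. Fix an outcome in which (A), (B), (C) hold everywhere and all keys are distinct. Fix also the partitions in (B) and the assignments in (C).

\medskip\noindent\textbf{Step 2: records.}
For a vertex $v$ and a bin $b$, mark those parts of $P_b(v)$ that contain the key of an out-neighbour assigned by $v$ to $b$. The resulting marked partition is the \emph{record} $\rho_b(v)$. There are at most $4^{144m}2^{144m}=2^{432m}$ possible records. Let $\mathcal{M}$ be the set of ordered pairs of possible records, and take $\phi$ from Lemma \ref{wom} with $\gamma=864$. The lemma applies because $m\ge12\ln K>869$.

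\medskip\noindent\textbf{Step 3: the coordinates.}
Fix a block $\beta$. We define its coordinates $x_{\beta,i}$ for $i\in[D]$. Call a vertex \emph{anchored} in $\beta$ if it chose a bin in the sector $\{\beta,\beta^*\}$; it then chose exactly one such bin. An anchored vertex $w$ gets the same value $p_\beta(w)$ in all $D$ coordinates, namely
\[p_\beta(w)=\begin{cases}
2g+\kappa(w)&\text{if $w$ chose $(\beta,g)$,}\\
2\lceil g/2\rceil+1+\kappa(w)&\text{if $w$ chose $(\beta^*,g)$.}
\end{cases}\]
Now let $v$ be a vertex that is not anchored in $\beta$. By Lemma \ref{wom}, there is a partition of $[D]$ into $m$-sets $T_1,\ldots,T_K$ such that the sets $Y_{\beta,j}(v)=T_1\cup\cdots\cup T_j$ satisfy
\begin{equation}\label{store}
\phi(Y_{\beta,j}(v))=\big(\rho_{(\beta^*,2j-1)}(v),\,\rho_{(\beta^*,2j)}(v)\big)\qquad\text{for every } j\in[K/2].
\end{equation}
For each $g\in[K]$, let $w_1,\ldots,w_t$ be the out-neighbours assigned by $v$ to $(\beta,g)$, so that $t\le m$. In the coordinates indexed by $T_g$, give $v$ each of the values $p_\beta(w_1),\ldots,p_\beta(w_t)$ once, and give it the value $2g+1$ in the other $m-t$. In particular,
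\begin{equation}\label{zone}
2g\le x_{\beta,i}(v)\le2g+1\qquad\text{for every } i\in T_g.
\end{equation}

We add two small groups of coordinates to the blocks. First, let the colour $c(w)$ consist of $c_0(w)$, the two bins of $w$, and the first $144m$ binary digits of $\kappa(w)$. This is a proper colouring with at most $10d^2n^22^{144m}\le2^{145m}$ colours, and we add the coordinates that Lemma \ref{colours} gives for it. Second, by (A), the edges whose ends clash form a spanning $(16D,d)$-subgraph $H'$. We add the separating map of $H'$ given by Theorem \ref{weak}. By (\ref{size}), and since $m\le2^{13}\log d$, the total number of coordinates is at most
\[a+4D+70\cdot145m+3000(16D+\log d)\le a+2^{16}D\le a+2^{900}\log d.\]

\medskip\noindent\textbf{Step 4: the map is separating.}
Consider two disjoint edges. By the first added group, we may assume that they are $vw$ and $v'w'$ with $c(v)=c(v')$ and $c(w)=c(w')$. We may further assume that
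\begin{equation}\label{names}
v\to w\qquad\text{and}\qquad w'\in W(v').
\end{equation}
To see this, first choose the names so that $v\to w$. If $v'\to w'$, then (\ref{names}) holds. If $w\in U(v)$, it holds by Lemma \ref{levels}(ii). Otherwise $w'\to v'$ and $v\in U(w)$, and we use $(w',v',w,v)$ in place of $(v,w,v',w')$.

If $v$ and $w$ clash, then so do $v'$ and $w'$. Both edges then lie in $H'$ and are separated. So suppose that neither pair clashes. Let $b=(\beta,g)$ be the bin to which $v$ assigns $w$. Both $w$ and $w'$ chose $b$, while neither $v$ nor $v'$ is anchored in $\beta$ or $\beta^*$.

\smallskip\noindent\textbf{case 1}: $\rho_b(v)\ne\rho_b(v')$.

We use the block $\beta^*$. Let $j=\lceil g/2\rceil$, $Y=Y_{\beta^*,j}(v)$ and $Y'=Y_{\beta^*,j}(v')$. By (\ref{store}), $\phi(Y)\ne\phi(Y')$. Thus $Y$ and $Y'$ are different sets of the same size, and neither contains the other. If $\kappa(w)<\kappa(w')$, take $i\in Y\setminus Y'$. By (\ref{zone}),
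\[x_{\beta^*,i}(v)\le2j+1\le p_{\beta^*}(w)<p_{\beta^*}(w')<2j+2\le x_{\beta^*,i}(v'),\]
so this coordinate separates the edges. If $\kappa(w')<\kappa(w)$, any $i\in Y'\setminus Y$ works in the same way.

\smallskip\noindent\textbf{case 2}: $\rho_b(v)=\rho_b(v')$.

We use the block $\beta$. The keys of $w$ and $w'$ agree in their first $144m$ digits, so they lie in the same part of the common record. This part is marked, because $v$ assigns $w$ to $b$. Say it is the $r$-th marked part from the left. By (\ref{names}) and (B), $w'$ is the only vertex of $W(v')$ that chose $b$ and has its key in this part. Hence $w'$ is an out-neighbour of $v'$, and $v'$ assigns it to $b$. Moreover, $w$ has the $r$-th smallest key among the vertices that $v$ assigns to $b$, and the same is true of $w'$ and $v'$.

Put $\nu=(g-1)m+r$. When the $D$ values of $v$ in block $\beta$ are sorted, the $\nu$-th is $p_\beta(w)$. When those of $v'$ are sorted, the $\nu$-th is $p_\beta(w')$. By symmetry, assume $p_\beta(w)<p_\beta(w')$. At least $\nu$ indices $i\in[D]$ satisfy $x_{\beta,i}(v)\le p_\beta(w)$, and at least $D-\nu+1$ satisfy $x_{\beta,i}(v')\ge p_\beta(w')$. Some index satisfies both, and for it
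\[x_{\beta,i}(v)\le p_\beta(w)<p_\beta(w')\le x_{\beta,i}(v').\]
This coordinate separates the edges.
\qed
\end{proof}

\section{Line Graphs}\label{linesection}
The main result now follows by choosing a suitable orientation.

\begin{theorem}\label{main}
Let $G$ be the line graph of a multigraph, with maximum degree $\Delta\ge1$, clique number $\omega$ and chromatic number $\chi$. With $C$ as in Theorem \ref{oriented},
\[\boxi(G)\le\Big\lceil\frac{\Delta+2}{4}\Big\rceil+C\log(\Delta+1)\]
and
\[\boxi(G)\le\Big\lceil\frac{\omega}{2}\Big\rceil+C\log\omega\le\Big\lceil\frac{\chi}{2}\Big\rceil+C\log\chi.\]
\end{theorem}
\begin{proof}
Let $H$ be the simple graph underlying the multigraph, and let $d_H(v)$ denote the degree of $v$ in $H$. By Lemma \ref{equiv}, $\boxi(G)=\pi(H)$. As $L(H)$ is an induced subgraph of $G$, every edge $uv$ of $H$ satisfies $d_H(u)+d_H(v)\le\Delta+2$.

Divide a unit weight on each edge $uv$ between its ends, giving $u$ the share
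\[\frac{d_H(v)}{d_H(u)+d_H(v)}\le1-\frac{d_H(u)}{\Delta+2}.\]
In total, $u$ receives at most $d_H(u)\big(1-\frac{d_H(u)}{\Delta+2}\big)\le\frac{\Delta+2}{4}$. So every vertex set $S$ spans at most $\frac{\Delta+2}{4}|S|$ edges, and $H$ can be oriented as a $(\lceil(\Delta+2)/4\rceil,\Delta+1)$-graph. Theorem \ref{oriented} gives the first bound.

The edges at a vertex of $H$ form a clique in $G$, so $H$ has maximum degree at most $\omega$. Hence every $S$ spans at most $\omega|S|/2$ edges, and $H$ can be oriented as a $(\lceil\omega/2\rceil,\omega)$-graph. This gives the second bound.
\qed
\end{proof}

\begin{remark}
Although $C$ is large, the bound $20d$ of \cite{SW} can be improved in every degree: a graph $H$ of maximum degree $d\ge2$ has $\pi(H)\le12(d+1)$. For $d>2^{1023}$ this follows from Theorem \ref{oriented} with $a=\lceil d/2\rceil$. For smaller $d$ it follows from
\[\pi(H)\le(d+1)(\lceil\log\log 2d\rceil+2),\]
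which we prove by adapting the method of \cite{CMS}. By Vizing's theorem, $E(H)$ is a union of $d+1$ matchings. For each matching, contract its edges and colour the resulting graph properly with $2d$ colours. As shown in \cite{CMS}, there are $\lceil\log\log2d\rceil+1$ permutations of the colours such that no colour lies between the same two others in all of them. Add the reverse of the first permutation. Then form coordinates as in Lemma \ref{colours}, giving both ends of a contracted edge the same value.

An edge of the matching becomes a vertex $z$. An edge disjoint from it becomes either another vertex, in which case the two are separated, or an edge $uv$ avoiding $z$. If $z,u,v$ have three different colours, then $z$ is outside the interval of $uv$ in some coordinate. If $z$ has the colour of $u$ or of $v$, this happens for the first permutation or for its reverse.
\end{remark}

\section{Lower Bound for Boxicity of a Line Graph}
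Alon et al.\ \cite{ABCMR} obtained $\lceil d/2\rceil$ from two observations about a random $d$-regular graph on $n$ vertices: almost every edge must be short in some coordinate, and one coordinate has room for only about $n$ short edges. We use both, and add a third. After rounding to a fine grid, the images of most vertices lie in a set of codimension about $\log d$.

The first lemma supplies this codimension. It iterates a partition of antichains due to Engel, Mitsis, Pelekis and Reiher \cite{EMPR}.

\begin{lemma}\label{codim}
Let $r\ge0$ be an integer. Let $\Sigma\subseteq\{-1,0,1\}^k$ have at least $2^r$ elements, at most one of which vanishes in any given coordinate. Let $X\subseteq\{0,\ldots,q-1\}^k$. Suppose that there are no distinct $\sigma,\tau\in\Sigma$ and points $y,y'\in X$ with
\begin{equation}\label{pattern}
(y'_i-y_i)(\sigma_i-\tau_i)>0\qquad\text{for every $i$ with $\sigma_i\ne\tau_i$.}
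\end{equation}
Then $|X|\le k!\,q^{k-r}$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For $r\ge1$, take distinct $\sigma,\tau\in\Sigma$. After permuting and reflecting coordinates, we may assume that $\sigma_i>\tau_i$ for $i\le t$ and $\sigma_i=\tau_i$ for $i>t$.

Put $R_0=X$. For $i=1,\ldots,t$, let $X_i$ consist of the lowest point of $R_{i-1}$ on each line in direction $i$ that meets $R_{i-1}$, and let $R_i=R_{i-1}\setminus X_i$. From any point of $R_i$ we can reach a point of $R_{i-1}$ by strictly decreasing its $i$-th coordinate. So a point $y'\in R_t$ would lead to a point $y\in X$ satisfying (\ref{pattern}). Hence $X=X_1\cup\cdots\cup X_t$.

Fix $i\le t$. Deleting the $i$-th coordinate is injective on $X_i$. At least $\lceil(2^r-1)/2\rceil=2^{r-1}$ vectors of $\Sigma$ have the same non-zero $i$-th coordinate. After this coordinate is deleted, these vectors and the image of $X_i$ satisfy the hypothesis for $k-1$ and $r-1$. Thus $|X_i|\le(k-1)!\,q^{k-r}$, and we sum over $i$.
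\qed
\end{proof}

For a map $y$ from a finite set $V$ to a set of labels, let $h(y)$ be the entropy, in bits, of the label of a uniformly random element of $V$.

\begin{lemma}\label{random}
Fix positive integers $d$ and $M$. For every sufficiently large even $n$, there is a bipartite $d$-regular multigraph $H$ on $n$ vertices with the following property. Let $y:V(H)\to[M]$, let $\sim$ be a symmetric relation on $[M]$, and let $0<p<1$. Suppose that for each vertex $u$, at most $pn$ vertices $v$ have $y(u)\sim y(v)$. Then the number of edges $uv$ with $y(u)\sim y(v)$ is at most
\[\frac{(h(y)+2d)\,n}{\log(1/p)}.\]
\end{lemma}
\begin{proof}
Let $H$ be the union of $d$ independent uniformly random perfect matchings between two sets $V_1,V_2$ of size $n/2$. Fix $y$ and $\sim$. We may assume that some two vertices have related labels, and it suffices to treat the least admissible $p$. Let $t$ be the least integer exceeding the stated bound.

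Given $j$ vertices of $V_1$, a random matching joins all of them to vertices with related labels with probability at most
\[\frac{(pn)^j\,(n/2-j)!}{(n/2)!}\le(2\eu p)^j.\]
An edge is specified by its matching and its end in $V_1$, so there are at most $2^{dn/2}$ ways to specify $t$ edges. The bound can fail only if $t\le dn/2$, and then it fails with probability at most
\[2^{dn/2}(2\eu p)^t\le(4\eu)^{dn/2}\,2^{-(h(y)+2d)n}=(\eu/4)^{dn/2}\,2^{-h(y)n}.\]
At most $2^{h(y)n}$ maps use each label as often as $y$ does. Hence $\sum_y2^{-h(y)n}\le(n+1)^M$. Summing over all $y$ and $\sim$, the probability of a failure is at most $2^{M^2}(n+1)^M(\eu/4)^{dn/2}$, which tends to $0$.
\qed
\end{proof}

\begin{theorem}\label{lower}
For every $d\ge1$, there is a bipartite $d$-regular multigraph $H$ with $\boxi(L(H))\ge d/2+\log d-5$.
\end{theorem}
\begin{proof}
Let $k$ be the largest integer less than $d/2+\log d-5$. Suppose that every bipartite $d$-regular multigraph $H$ has $\pi(H)\le k$. Then $k\ge1$, so $d\ge7$ and $r=\lfloor\log d\rfloor-2$ is non-negative.

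Fix $0<\varepsilon<1$ and let $J=\lceil kd/\varepsilon\rceil$. Choose integers $q_0<q_1<\cdots<q_J$, each sufficiently large in terms of $d$, $\varepsilon$ and the preceding ones. Let $n$ be a sufficiently large multiple of $2q_0\cdots q_J$, and take $H$ from Lemma \ref{random} with $M=q_J^k+1$. Let $x:V(H)\to\mathbb{R}^k$ be separating. Breaking ties and rescaling monotonically preserve separation, so we may assume that each $x_i$ is a bijection onto $\{0,1/n,\ldots,(n-1)/n\}$.

The edges have $kdn/2$ intervals in all. So for some $j<J$, at most $\varepsilon n$ of these intervals have length in $(1/q_{j+1},1/q_j]$. Put $s=q_j$ and $q=q_{j+1}$. Call an edge \emph{short} in coordinate $i$ if its $i$-th interval has length at most $1/s$, and let $F_i$ be the set of such edges.

\medskip\noindent\textbf{Step 1: short edges.}
If an edge is short in no coordinate, then the product of its intervals contains a point of $\{0,1/s,\ldots,(s-1)/s\}^k$. Any two edges containing the same point in this sense share an endpoint, so each point accounts for at most $2d$ edges. Thus at most $2ds^k\le\varepsilon n$ edges are short in no coordinate.

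Fix $i$ and $S\subseteq V(H)$. Label each $v\in S$ by $\lfloor sx_i(v)\rfloor$, and give all other vertices one extra label. This labelling has entropy at most $1+(|S|/n)\log s$. Let two numerical labels be related if they differ by at most $1$, and let the extra label be related to nothing. By Lemma \ref{random} with $p=3/s$, the number of edges of $F_i$ inside $S$ is at most
\[\frac{|S|\log s+(2d+1)n}{\log(s/3)}\le|S|+\varepsilon n.\]
This has two consequences. First, $|F_i|\le(1+\varepsilon)n$. Second, by the defect form of Hall's theorem, all but $\varepsilon n$ edges of $F_i$ can each be matched to one of their endpoints, with no vertex used twice. Fix such a matching for every $i$.

Let $m_1$ be the number of edges that are short in exactly one coordinate. Then
\[k(1+\varepsilon)n\ge\sum_i|F_i|\ge m_1+2\Big(\frac{dn}{2}-\varepsilon n-m_1\Big),\]
so $m_1\ge(d-k-(k+2)\varepsilon)n$. Let $E(v)$ be the set of edges that are short in exactly one coordinate and are matched to $v$ for that coordinate. We have
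\[|E(v)|\le k\qquad\text{and}\qquad\sum_v|E(v)|\ge\big(d-k-(2k+2)\varepsilon\big)n.\]
Call $v$ \emph{poor} if $|E(v)|<2^r$, and let $\theta n$ be the number of poor vertices. Since $2^r\le d/4$, we obtain
\begin{equation}\label{poor}
\theta\,(k-d/4)\le2k-d+(2k+2)\varepsilon.
\end{equation}

\medskip\noindent\textbf{Step 2: vertices of one type occupy few cells.}
The \emph{direction} of an edge $vw\in E(v)$ is the vector in $\{-1,0,1\}^k$ whose $i$-th entry is $0$ if the edge is short in coordinate $i$, and is the sign of $x_i(w)-x_i(v)$ otherwise. Let $\Sigma(v)$ be the set of directions of the edges in $E(v)$. Each direction has exactly one zero, and different edges of $E(v)$ have their zeros in different coordinates. In particular, $|\Sigma(v)|=|E(v)|$.

Colour $V(H)$ with $d^2+1$ colours so that vertices at distance one or two get different colours. The \emph{type} of $v$ consists of its colour, the set $\Sigma(v)$ and the vector $(\lfloor sx_i(v)\rfloor)_{i\in[k]}$. There are at most $T=(d^2+1)2^{3^k}s^k$ types. Put $y(v)=(\lfloor qx_i(v)\rfloor)_{i\in[k]}$.

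Let $v,v'$ have the same type. Let $e\in E(v)$ and $f\in E(v')$ have distinct directions $\sigma$ and $\tau$. We claim that (\ref{pattern}) cannot hold for the points $y(v)$ and $y(v')$. If it does, then $v\ne v'$, and the colouring ensures that $e$ and $f$ are disjoint. Consider any coordinate $i$, and note that $|x_i(v)-x_i(v')|<1/s$.

\smallskip\noindent\textbf{case 1}: $\sigma_i=\tau_i$.

This common value is non-zero. So the $i$-th intervals of $e$ and $f$ extend from $x_i(v)$ and $x_i(v')$ to the same side, each for a length greater than $1/s$. Hence they meet.

\smallskip\noindent\textbf{case 2}: $\sigma_i\ne\tau_i$.

By symmetry, let $\sigma_i>\tau_i$. Then $x_i(v)<x_i(v')$ by (\ref{pattern}). If $\sigma_i=1$, the interval of $e$ contains $x_i(v')$. Otherwise $\tau_i=-1$, and the interval of $f$ contains $x_i(v)$.

\smallskip
Thus no coordinate separates $e$ and $f$, a contradiction that proves the claim. By Lemma \ref{codim}, $y$ takes at most $k!\,q^{k-r}$ values on any type whose vertices are not poor. On any other type it takes at most $q^k$ values. Conditioning on the type, we get
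\begin{equation}\label{entropy}
h(y)\le\log(T\,k!)+\big(k-(1-\theta)r\big)\log q.
\end{equation}

\medskip\noindent\textbf{Step 3: counting.}
Let two values of $y$ be related if they differ by at most $1$ in some coordinate. By Step 1 and the choice of $j$, at least $(d/2-2\varepsilon)n$ edges have an interval of length at most $1/q$. The ends of these edges have related labels. Lemma \ref{random} with $p=3k/q$ gives
\[(d/2-2\varepsilon)\log\frac{q}{3k}\le h(y)+2d.\]
Substitute (\ref{entropy}) and divide by $\log q$. Since $q$ is sufficiently large in terms of $s$, $d$ and $\varepsilon$, we find that
\begin{equation}\label{count}
d/2-3\varepsilon\le k-(1-\theta)r.
\end{equation}

Now let $\varepsilon\to0$ along a sequence for which $\theta$ converges, say to $\theta_0\in[0,1]$. With $t=k-d/2$, inequalities (\ref{poor}) and (\ref{count}) become
\[\theta_0(t+d/4)\le2t\qquad\text{and}\qquad t\ge(1-\theta_0)r.\]
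So $0\le t<\log d-5<r-2$, and in particular $r\ge3$. The first inequality yields $\theta_0r\le2r(r-2)/2^r\le1$. The second then gives $t\ge r-1$, a contradiction. Hence some $H$ has $\pi(H)\ge k+1$, and Lemma \ref{equiv} completes the proof.
\qed
\end{proof}

\begin{corollary}
As $\Delta$, $\chi$ and $d$ tend to infinity:
\begin{enumerate}
\item[(i)] the largest boxicity of a line graph of maximum degree $\Delta$ is $\Delta/4+\Theta(\log\Delta)$;
\item[(ii)] the largest boxicity of a line graph of chromatic number $\chi$ is $\chi/2+\Theta(\log\chi)$;
\item[(iii)] the largest separation dimension of a graph of maximum degree $d$ is $d/2+\Theta(\log d)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem \ref{main}, and from Theorem \ref{oriented} with $a=\lceil d/2\rceil$. For the lower bounds, let $H$ be the simple graph underlying the multigraph of Theorem \ref{lower}. It has the same separation dimension and has maximum degree at most $d$. Its line graph has maximum degree at most $2d-2$ and, by K\H{o}nig's theorem, chromatic number at most $d$. Taking $d=\chi$ gives (ii). Taking $d=\lfloor\Delta/2\rfloor+1$ gives $\boxi(L(H))\ge\Delta/4+\log\Delta-6$, and hence (i). In all three statements, the parameter can be made exactly equal to its prescribed value by adding a disjoint star to $H$.
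\qed
\end{proof}

\end{document}
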